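\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\proofname}{\textup{\textbf{Proof}}}

\begin{document}
\title[Bases of compact convex affine manifolds]{Quasi-homogeneous domains as bases of compact convex affine manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^d$ be a convex domain containing no line. We show that $\R^k\times\Omega$ covers a compact affine manifold for some $k$ if and only if $\Omega$ is quasi-homogeneous, and that one can take $k<2^d$. This determines the developing images of compact convex affine manifolds in all dimensions, up to the size of the Euclidean factor.

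When $\Omega$ is strictly convex, and hence a paraboloid, we find the exact range of $k$ for manifolds with virtually solvable fundamental group, and for all manifolds of dimension $\leq17$. We also decide which convex domains containing a line occur in dimension $\leq5$.
\end{abstract}
\subjclass[2020]{52A20, 57M50, 22E40}
\keywords{quasi-homogeneous, divisible, homogeneous cone, paraboloid, affine manifold}
\maketitle

\section{Introduction}

A convex domain $X\subset\R^n$ is \emph{divisible} if some discrete group of affine transformations acts on it freely, properly and cocompactly. These domains are the developing images of compact convex affine manifolds. Every convex domain can be written as $X=\R^k\times\Omega$, where $\Omega$ is \emph{properly convex}, that is, contains no line. We call $\Omega$ the \emph{base} of $X$. If $X$ is divisible, then its base is \emph{quasi-homogeneous}: the affine automorphisms of $\Omega$ act cocompactly on it.

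Vey \cite{Ve} proved that a divisible domain with $k=0$ is a cone, and Benoist \cite{Be} described the Zariski closures of the groups which divide cones. For $k>0$ other bases appear, such as the parabola in Goldman's three-dimensional example \cite{Go}. Jo \cite{Jo} showed that the paraboloids
\[
P_{m+1}=\{(x,y)\in\R^m\times\R \mid y>|x|^2\}
\]
are the only strictly convex quasi-homogeneous affine domains, and listed the possible developing images in dimension $\leq4$. Jo and Kim \cite{JK} extended the list to dimension $5$. These lists come from the necessary condition that the base be quasi-homogeneous. In dimension $3$, Jo also checked that each domain on the list occurs.

In this article we prove that, in every dimension, there is no other condition on the base. Let $k(\Omega)\leq\infty$ be the least $k$ for which $\R^k\times\Omega$ is divisible. Taking products with a circle shows that all larger $k$ work too. In section \ref{main} we show that for a properly convex domain $\Omega\subset\R^d$,
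\begin{enumerate}
\item[(i)] $k(\Omega)$ is finite if and only if $\Omega$ is quasi-homogeneous, and then $k(\Omega)<2^d$,
\item[(ii)] some $\R^k\times\Omega$ is divided by a solvable group if and only if $\Omega$ is homogeneous,
\item[(iii)] all homogeneous $\Omega\subset\R^d$ occur as bases of affine structures on a single compact manifold.
\end{enumerate}

The main point is the construction for homogeneous domains. The familiar way to make such an action discrete is to add a Galois conjugate of it, as in the manifolds of Inoue \cite{In} and Oeljeklaus and Toma \cite{OT}. This is not enough here, because homogeneous domains come in continuous families \cite{V2}, and most members of such a family are not defined over a number field. In section \ref{hom} we cover the triangular group of $\Omega$ by a group of units of a path algebra, which is defined over $\Z$, and we lift the affine action to this cover. The continuous parameters then enter only the action, while the group stays fixed.

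To reduce to the homogeneous case, we show in section \ref{split} that a quasi-homogeneous base is the product of a homogeneous domain and a divisible cone. A dichotomy of this kind was suggested in \cite[\S5.3]{Jo}, and its irreducible case is due to Benoist \cite{Be}. For the reducible case we start from Vey's conical sections and from the contracting flow used in \cite[\S5.2]{Jo}.

In section \ref{strict} we turn to strictly convex bases. Put
\begin{equation}\label{kappa}
\kappa(m)=\begin{cases} m/2 & \text{if $m$ is even},\\ 1&\text{if $m=1$},\\ (m+3)/2&\text{if $m\geq3$ is odd}.\end{cases}
\end{equation}
We show that $\R^k\times P_{m+1}$ is divisible when $k\geq\kappa(m)$. This condition is also necessary if the dividing group is virtually solvable, if $k\leq5$, or if the total dimension is at most $17$. Without any hypothesis, $k(P_{m+1})$ tends to infinity with $m$. For $k=1$ the restriction $m\leq2$ follows from the theorem of Thurston and Epstein on transversely hyperbolic flows \cite{Ep}. Finally, in section \ref{low} we decide which domains in the lists of \cite{Jo,JK} occur with $k>0$.

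We do not compute $k(\Omega)$ for every $\Omega$, and we do not claim that the bound $2^d$ is sharp. For paraboloids, it remains open whether a group which is not virtually solvable can do better than $\kappa(m)$ in dimension $\geq18$.

\section{Preliminaries}

A \emph{cone} will always be an open properly convex cone $C$ in a real vector space $V$. We allow $V=0$. Its group of linear automorphisms is $\Aut(C)$, and $\R_+=(0,\infty)$. Thompson's metric
\[
d(x,y)=\log\inf\{\lambda>1\mid \lambda x-y\in C,\ \lambda y-x\in C\}
\]
is a proper invariant metric on $C$, and $\Aut(C)$ acts properly. So if a closed subgroup $G$ acts cocompactly, then $G\backslash C$ is a compact metric space (compare \cite[\S3]{Jo}). Since order intervals of $\overline C$ are bounded, a sequence $g_n\in\Aut(C)$ is bounded in $\operatorname{End}(V)$ whenever $g_nx_n$ is bounded for some $x_n\to x\in C$.

\begin{theorem}[Vinberg \cite{V1,V2}]\label{vinberg}\mbox{}
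\begin{enumerate}
\item[\rm(i)] A cone is a product of indecomposable cones, uniquely up to order. It is equivariantly homeomorphic to its open dual cone.
\item[\rm(ii)] If $C$ is homogeneous, then $\Aut(C)$ has finite index in its real Zariski closure.
\item[\rm(iii)] A connected group of real triangular matrices has a fixed point in every nonempty compact invariant subset of projective space.
\end{enumerate}
\end{theorem}

\begin{theorem}[Vey \cite{Ve}; see {\cite[Theorem 4.3]{Jo}}]\label{vey}
Let $G<\Aut(C)$ act cocompactly, and let $W$ be a $G$-invariant subspace spanned by $W\cap\overline C$. Then for each $x\in C$ the section $C\cap(x+W)$ is a translate of the interior of $W\cap\overline C$ in $W$.
\end{theorem}

We call $C$ \emph{exotic} if $\dim V\geq2$ and $\Aut(C)\cap\SL(V)$ is discrete, Zariski dense in $\SL(V)$, and cocompact on $C/\R_+$. An exotic cone is divisible: take a torsion-free subgroup of finite index in this group and add a homothety.

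\begin{theorem}[Benoist {\cite[Theorem 1.1 and Proposition 4.2]{Be}}]\label{benoist}
Let $C$ be a quasi-homogeneous cone such that every subgroup of finite index in $\Aut(C)$ is irreducible on $V$. Then $C$ is homogeneous or exotic.
\end{theorem}

The next two facts are well known.

\begin{lemma}\label{meet}
Let $G<\Aut(C)$ act cocompactly and preserve a subspace $W$ with $0\neq W\neq V$. Then $W\cap C=\emptyset$ and $W\cap\overline C\neq\{0\}$.
\end{lemma}
\begin{proof}
Let $p$ span an extreme ray of $\overline C$. Choose $g_n\in G$ and $y_n\to y\in C$ with $g_ny_n\to p$. We may assume that $g_n\to g\in\operatorname{End}(V)$, so $gy=p$. For $x\in C$ and large $\lambda$, both $\lambda p-gx$ and $\lambda gx-p$ lie in $\overline C$. Hence $gx\in\R_+p$. Thus an invariant subspace which meets $C$ contains all extreme rays and equals $V$.

If $W\cap\overline C=\{0\}$, then the annihilator of $W$ meets the open dual cone. This is impossible for the same reason, by Theorem \ref{vinberg}(i).
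\end{proof}

\begin{lemma}\label{transitive}
A smooth, proper, cocompact action of a connected Lie group on a contractible manifold $Y$ is transitive.
\end{lemma}
\begin{proof}
By Abels' theorem \cite{Ab}, $Y=G\times_KF$, where $K$ is a maximal compact subgroup of the given group $G$ and $F$ is a $K$-invariant submanifold without boundary. Here $F$ is contractible, and it is compact because $K\backslash F=G\backslash Y$. So $F$ is a point.
\end{proof}

\subsection{Matrix realization of homogeneous cones}\label{matrix}
Divide the real square matrices of some size into $r\times r$ blocks, with square diagonal blocks. Let $e_1,\dots,e_r$ be the diagonal block projections and $E$ their span. Consider a space $L=\bigoplus_{j<l}L_{lj}$ of strictly lower triangular block matrices, where $L_{lj}=e_lLe_j$, such that
\begin{equation}\label{axioms}
\begin{gathered}
L_{lp}L_{pj}\subset L_{lj},\qquad L_{lj}L_{pj}^{\top}\subset L_{lp}\qquad(j<p<l),\\
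aa^\top\in\R e_l\qquad(a\in L_{lj}).
\end{gathered}
\end{equation}
Put $V_L=\{x+x^\top\mid x\in E+L\}$. Then $xy^\top+yx^\top\in V_L$ for all $x,y\in E+L$. The group
\[
T=\Bigl\{t=\sum t_je_j+a \Bigm| t_j>0,\ a\in L\Bigr\}
\]
acts on $V_L$ by $x\mapsto txt^\top$. This action is triangular over $\R$.

\begin{theorem}[Ishi \cite{Is}; see {\cite[\S3.2]{GI}}]\label{ishi}
The group $T$ acts simply transitively on the cone of positive definite elements of $V_L$. Every nonzero homogeneous cone is linearly isomorphic to a cone of this form.
\end{theorem}

\section{Splitting of quasi-homogeneous domains}\label{split}

We say that a cone \emph{splits} if
\[
C=C_0\times C_1\times\dots\times C_s\subset V_0\oplus V_1\oplus\dots\oplus V_s,
\]
where $C_0$ is homogeneous, $s\geq0$, and $C_1,\dots,C_s$ are exotic. A product of cones which split also splits.

\begin{lemma}\label{zariski}
Let $C$ split as above and let $G<\Aut(C)$ act cocompactly. Then the identity component of the real Zariski closure of $G$ is
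\[
Z=H\times\SL(V_1)\times\dots\times\SL(V_s),
\]
where $H<\Aut(C_0)\times\R_+^s$ acts transitively on $C_0$.
\end{lemma}
\begin{proof}
Put $A=\Aut(C_0)\times\R_+^s$ and $S=\prod_{i\geq1}\SL(V_i)$. By Theorem \ref{vinberg} we may pass to a subgroup of finite index and assume $G\subset Z\subset A\times S$. Level sets of the characteristic functions of the $C_i$ give an equivariant identification $C=Y\times Y'$, where $Y=C_0\times\R_+^s$ and $Y'=\prod_{i\geq1} C_i/\R_+$.

The projection of $G$ to $S$ lies in the discrete group $\prod(\Aut(C_i)\cap\SL(V_i))$ and is cocompact on $Y'$. So it has finite index in that group and is Zariski dense. Hence $Z$ projects onto $S$. Since the projection of $G$ acts properly discontinuously on $Y'$, the kernel $G\cap A$ is cocompact on $Y$. The group $H=Z\cap A$ is semialgebraic, so it has finitely many components. By Lemma \ref{transitive} it is transitive on $Y$.

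The projection $H'$ of $Z$ to $A$ is also semialgebraic, hence closed, and so acts properly on $Y$. Therefore $H'/H\cong S/(Z\cap S)$ is compact. As $S$ has no nontrivial compact quotient, $S\subset Z$.
\end{proof}

\subsection{Sections parallel to an invariant face}\label{face}
Let $G<\Aut(C)$ be closed and cocompact. Let $W$ be a minimal nonzero invariant subspace, and suppose that $W\neq V$. By Lemma \ref{meet}, $W\cap\overline C$ spans $W$. Let $C_W$ be its interior in $W$.

Let $U\supset W$ be the space of translations preserving $D=C+W$, and let $\pi:V\to V'=V/U$ be the projection. Then $D=\pi^{-1}(C')$ for a cone $C'\subset V'$. By Theorem \ref{vey} there is a unique map $h:D\to W$ such that
\[
C\cap(x+W)=x-h(x)+C_W.
\]
It is $G$-equivariant and positively homogeneous, and $C=h^{-1}(C_W)$. We have
\begin{equation}\label{super}
h(x+w)=h(x)+w\quad(w\in W),\qquad h(x+y)-h(x)-h(y)\in\overline{C_W},
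\end{equation}
the latter because $C+C=C$. So $\ell\circ h$ is concave for every $\ell$ in the open dual cone $C_W^*$, and $h$ is locally Lipschitz. For $z\in C'$ put $S_z=h^{-1}(0)\cap\pi^{-1}(z)$.

The first half of the next proof adapts \cite[Proposition 5.7]{Jo}. Jo later proved the corresponding transitivity on asymptotic cone points in general (see \cite[\S3]{JK}).

\begin{lemma}\label{smooth}
The map $h$ is smooth on each fibre $\pi^{-1}(z)$, $z\in C'$, and $\partial_u^2h(p)\neq0$ for all $p\in S_z$ and $u\in U\setminus W$.
\end{lemma}
\begin{proof}
The formula $c_t(x)=x+(e^t-1)h(x)$ defines a flow on $C$ which commutes with $G$. If $\lambda y-x\in C$, then $\lambda h(y)-h(x)\in C_W$ by \eqref{super}, and so $\lambda c_ty-c_tx\in C$ for $t\geq0$. Thus $c_t$ does not increase distances for $t\geq0$. A surjection of a compact metric space with this property is an isometry. Hence the flow on $G\backslash C$ is isometric.

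Let $p,q\in S_z$ and $w\in C_W$. For $\lambda>1$ we have $\lambda q-p\in D$, so
\[
\lambda c_t(q+w)-c_t(p+w)=(\lambda q-p)+(\lambda-1)e^tw\in C
\]
for large $t$. The same holds with $p$ and $q$ exchanged. So $d(c_t(p+w),c_t(q+w))\to0$, and therefore $g(p+w)=q+w$ for some $g\in G$. Applying $h$ and $\pi$ gives $gw=w$ and $gz=z$. Thus the stabilizer of $z$ is transitive on $S_z$.

Being a closed orbit, $S_z$ is a smooth submanifold. It is also a locally Lipschitz graph over $\pi^{-1}(z)/W$, so its tangent spaces are complementary to $W$. Hence it is a smooth graph, and $h$ is smooth on the fibre.

The closed convex set $\overline C\cap\pi^{-1}(z)=S_z+\overline{C_W}$ contains no line. So it has an extreme point, which must lie in $S_z$. By transitivity every point of $S_z$ is extreme. It follows from \eqref{super} that, for $\ell\in C_W^*$, the function $\ell\circ h$ is strictly concave on every line of the fibre which is not parallel to $W$. A smooth strictly concave function has negative definite Hessian somewhere \cite[Lemma 5.3]{Jo}. This gives the last assertion at one point of $S_z$, and transitivity gives it everywhere.
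\end{proof}

Let $\Sigma$ be the set of linear maps $\sigma:V'\to V$ such that $\pi\sigma=\mathrm{id}$ and $h\circ\sigma=0$ on $C'$.

\begin{lemma}\label{quadratic}
Each $p\in S_z$ equals $\sigma z$ for some $\sigma\in\Sigma$. On each fibre $\pi^{-1}(z)$ the map $h$ is a polynomial of degree at most two.
\end{lemma}
\begin{proof}
Take $x=p+w$ with $w\in C_W$. An isometric flow on a compact space is recurrent. So there are $t_n\to-\infty$, $x_n\to x$ and $g_n\in G$ such that
\[
g_nx_n=c_{t_n}x=p+e^{t_n}w.
\]
We may assume that $g_n\to g\in\operatorname{End}(V)$. We have $g_n\pi x_n=z$ and $e^{-t_n}g_nh(x_n)=w$. By properness, $g$ induces an element $g'\in\Aut(C')$ fixing $z$, and $e^{-t_n}g_n|_W$ stays in a compact subset of $\Aut(C_W)$.

In particular $gW=0$, so $g(D)\subset\overline C$. Since $D+U=D$ and $\overline C$ contains no line, $gU=0$. Thus $g=\sigma g'\pi$ for a linear section $\sigma$ of $\pi$. For $y\in C$ we have $h(gy)=\lim g_nh(y)=0$. Hence $\sigma\in\Sigma$ and $\sigma z=gx=p$.

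Choose a norm on $U/W$, and denote by $\|\cdot\|$ the resulting seminorm on $U$. By Lemma \ref{smooth}, for small $v\in U$,
\[
h(p+v)=h_1(v)+h_2(v)+O(\|v\|^3),
\]
where $h_1$ is linear, $h_2$ is quadratic, and $|h_2(v)|\geq c\|v\|^2$ with $c>0$. Fix $u\in U$. Then $g_nu\to0$, and equivariance gives
\begin{equation}\label{taylor}
h(x_n+u)=g_n^{-1}\bigl(e^{t_n}w+h_1(g_nu)+h_2(g_nu)+O(\|g_nu\|^3)\bigr).
\end{equation}
The sequence $h(x_n+u)+h(x_n-u)-2h(x_n)$ is bounded, so $\|g_nu\|^2=O(e^{t_n})$. The remainder in \eqref{taylor} therefore contributes $O(e^{t_n/2})$. So $u\mapsto h(x+u)$ is a pointwise limit of polynomials of degree at most two, and is itself such a polynomial.
\end{proof}

\subsection{The product decomposition}

\begin{proposition}\label{splitcone}
Every quasi-homogeneous cone splits.
\end{proposition}
\begin{proof}
We use induction on the dimension. Let $G$ be the intersection of $\Aut(C)$ with the identity component of its Zariski closure. If $G$ is irreducible, so are its subgroups of finite index, and Theorem \ref{benoist} applies. Otherwise we are in the situation of \S\ref{face}. The equivariant surjection $(h,\pi):C\to C_W\times C'$ shows that $G$ is cocompact on $C_W\times C'$. By induction $C_W$ and $C'$ split. So
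\[
C_W\times C'=C_0\times C_1\times\dots\times C_s,
\]
where each $V_i$ with $i\geq1$ lies in $W$ or in $V'$.

For $\sigma\in\Sigma$, the derivative of $h$ along $U$ at $\sigma z$ does not depend on $z$. To see this, let $\ell\in C_W^*$ and let $\xi$ be a supergradient of $\ell\circ h$ at $\sigma z$. By homogeneity, $\xi\geq\ell\circ h$ on $D$ and $\xi(\sigma z)=0$. The linear form $\xi\circ\sigma$ is nonnegative on $C'$ and vanishes at $z$, so it is zero. Thus $\xi$ is a supergradient at every point of $\sigma(C')$, which proves the claim.

Fix $\sigma_0\in\Sigma$ and identify $V'$ with its image. Let $U_0\subset U$ be the kernel of the above derivative for $\sigma_0$. By Lemma \ref{quadratic}, in the coordinates $V=W\oplus U_0\oplus V'$ we have
\[
h(w,u,z)=w-Q_z(u,u),
\]
where $Q_z$ is symmetric bilinear and $Q_z(u,u)\in\overline{C_W}$. Let $\mathfrak n$ be the vector space of all maps
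\[
X(w,u,z)=(2Bu,az,0),
\]
where $a:V'\to U_0$ and $B:U_0\to W$ are linear and $Q_z(az,\cdot)=B$ for all $z\in C'$. The map
\[
\exp X:(w,u,z)\mapsto(w+2Bu+Baz,\ u+az,\ z)
\]
preserves $h$ and $\pi$. So $\exp\mathfrak n$ lies in the identity component of $\Aut(C)$, and hence in $G$.

By the claim, the $U_0$-component $a$ of any $\sigma\in\Sigma$ defines an element $X\in\mathfrak n$, and $\sigma=(\exp X)\sigma_0$. By Lemma \ref{quadratic}, for fixed $z\in C'$ the vector $az$ takes every value in $U_0$. Therefore
\begin{equation}\label{sweep}
C=(\exp\mathfrak n)(C_W\times C'),\qquad G=(\exp\mathfrak n)G_0,
\end{equation}
where $G_0$ is the stabilizer of the subspace $V'$ in $G$. The group $G_0$ preserves $W$, $U_0$ and $V'$ and normalizes $\mathfrak n$. So does the identity component $Z_0$ of its Zariski closure. Moreover $G_0$ is cocompact on $C_W\times C'$. Hence $Z_0$ acts on $W\oplus V'$ as a group $H\times\prod\SL(V_i)$ of the kind described in Lemma \ref{zariski}.

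For $X\in\mathfrak n$ and $z\in C'$ we have $X^2z=2Q_z(az,az)\in\overline{C_W}$. We apply this to the conjugates of $X$ by the elements of $Z_0$ lying over $\SL(V_i)$.

If $V_i\subset W$, then the whole $\SL(V_i)$-orbit of the $V_i$-component of $X^2z$ lies in $\overline{C_i}$. So this component is zero. Hence the $V_i$-components of all $Q_z$, and of all $B$, vanish.

If $V_i\subset V'$, then $X^2$ maps $\SL(V_i)\overline{C_i}=V_i$ into $\overline{C_W}$, so $X^2V_i=0$. For $z\in C_i$, the points $(\exp tX)z=z+tXz$ then lie in $\overline C$ for all real $t$. Hence $XV_i=0$.

So $\mathfrak n$ kills $V_1,\dots,V_s$ and takes values in $V_0\oplus U_0$. By \eqref{sweep},
\[
C=\widetilde C_0\times C_1\times\dots\times C_s,\qquad \widetilde C_0=(\exp\mathfrak n)C_0\subset V_0\oplus U_0 .
\]
The elements of $Z_0$ lying over $H$ normalize $\mathfrak n$ and are transitive on $C_0$. Together with $\exp\mathfrak n$ they generate a transitive group of automorphisms of $\widetilde C_0$.
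\end{proof}

\begin{corollary}\label{splitaffine}
A properly convex quasi-homogeneous affine domain $\Omega$ is the product of a homogeneous affine domain and exotic cones. If a virtually solvable group of affine automorphisms acts cocompactly on $\Omega$, then $\Omega$ is homogeneous.
\end{corollary}
\begin{proof}
Write $\Omega=C\cap\{\ell=1\}$, where $C$ is the cone over $\Omega$. A cocompact group of affine automorphisms of $\Omega$, together with the homotheties, is cocompact on $C$ and preserves the line $\R\ell$. So $C$ splits, and the group $Z$ of Lemma \ref{zariski} preserves $\R\ell$. Hence $\ell$ vanishes on $V_1,\dots,V_s$, and
\[
\Omega=(C_0\cap\{\ell=1\})\times C_1\times\dots\times C_s.
\]
The stabilizer of $\ell$ in $H$ is transitive on the first factor. If the given group is virtually solvable, then $Z$ is solvable and $s=0$.
\end{proof}

\section{Homogeneous domains and path algebras}\label{hom}

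Throughout this section, $\Omega\subset\R^d$ is a homogeneous properly convex domain. We use the notation of \S\ref{matrix}, and put $T_i=\{t\in T\mid t_i=1\}$.

\begin{lemma}\label{slice}
There are a space $L$ satisfying \eqref{axioms}, an index $i$ and a $T_i$-invariant linear form $\ell$ on $V_L$ such that $\Omega$ is affinely equivalent to the open subset $\{tt^\top\mid t\in T_i\}$ of the hyperplane $\{\ell=1\}$.
\end{lemma}
\begin{proof}
Write $\Omega=C\cap\{\ell=1\}$, and realize the homogeneous cone $C$ by Theorem \ref{ishi}. The stabilizer of $\R\ell$ in $\Aut(C)$ is transitive on $C$, and the stabilizer of a point of $C$ is compact. So the $\Aut(C)$-orbit of $\R\ell$ in projective space is compact.

By Theorem \ref{vinberg}(iii), after moving $\ell$ by an automorphism we have $\ell(txt^\top)=\chi(t)\ell(x)$ for a character $\chi$ of $T$. We may also assume $\ell(1)=1$. Choose $i$ with $\ell(e_i)\neq0$. Then $\chi(t)=t_i^2$ for diagonal $t$. Since $\chi=1$ on unipotent elements, this holds for all $t\in T$.
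\end{proof}

We identify $\Omega$ with this set, so that $d=r-1+\dim L$.

\subsection{Lifting the affine action}
Choose a basis of each $L_{lj}$ and regard its elements as arrows from $j$ to $l$. Let $R$ be the real path algebra of this quiver. Thus $R=E\oplus J$, where the nilpotent ideal $J$ has the nontrivial paths as a basis. The algebra $R$ depends only on the numbers $\dim L_{lj}$. Multiplying out the matrices along a path gives a surjective homomorphism
\[
\varphi:R\to E+L.
\]
Let $I\subset J$ be its kernel. To lift the action $x\mapsto txt^\top$, we must give a meaning to the product of a path and a transposed path.

\begin{proposition}\label{algebra}
There is an associative algebra $\mathcal A\supset R$, with the same unit and with an involution $*$, such that:
\begin{enumerate}
\item[\rm(i)] $\varphi$ extends to a homomorphism from $\mathcal A$ to the matrix algebra, with $\varphi(x^*)=\varphi(x)^\top$,
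\item[\rm(ii)] $*$ fixes $E$ pointwise, and the sum $J+E+J^*$ is direct,
\item[\rm(iii)] $xy^*+yx^*$ lies in $\widehat V=\{z+z^*\mid z\in R\}$ for all $x,y\in R$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $K$ be the set of block diagonal matrices $b$ with $Lb\subset L$ and $Lb^\top\subset L$. It is an algebra which contains $E$ and is stable under transposition. We have $K=E\oplus K_0$, where $K_0$ consists of the elements whose blocks all have trace zero. If $a,b\in L_{pj}$, then $L_{lp}ab^\top\subset L_{lj}b^\top\subset L_{lp}$ for $l>p$ by \eqref{axioms}, and likewise for $ba^\top$. So $ab^\top\in K$. It follows that
\begin{equation}\label{closed}
(L+K)K\subset L+K,\qquad (L+K)(K+L^\top)\subset L+K+L^\top.
\end{equation}

Enlarge the quiver by adding the transposed arrows and, as loops at each vertex $j$, a basis of $e_jK_0e_j$. In its path algebra, the paths of length at most one span a copy of $L\oplus K\oplus L^\top$. Let $\mathcal A$ be the quotient of this path algebra by the relations
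\begin{equation}\label{rule}
a\cdot b=[ab]
\end{equation}
for composable arrows $a\in L\cup K_0$ and $b\in K_0\cup L^\top$. Here $[ab]$ is the matrix product, read by \eqref{closed} as a combination of paths of length at most one. By linearity, \eqref{rule} holds for all $a\in L+K$ and $b\in K+L^\top$. The relations are preserved by transposition and are satisfied by matrices. This gives the involution and (i).

Read \eqref{rule} as a rewriting rule, which shortens paths. Two left sides can overlap only in a path $a\cdot b\cdot c$ with $b\in K_0$. In that case $[ab]\in L+K$ and $[bc]\in K+L^\top$, so both ways of rewriting lead to $[abc]$. By the diamond lemma \cite{Bg}, the paths containing no left side of \eqref{rule} form a basis of $\mathcal A$. Among them are the trivial paths, the single loops, the paths in $J$ and their transposes. So $J\oplus K\oplus J^*$ embeds in $\mathcal A$. This proves that $R\subset\mathcal A$, and it proves (ii).

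Next we claim that
\[
(J+K)(J+K)^*\subset J+K+J^*.
\]
Let $J_n$ be the span of the paths of length $n$ in $J$ for $n\geq1$, and put $J_0=K$. Then $J_nK\subset J_n$ by \eqref{rule}. This settles $J_nJ_m^*$ when $n=0$ or $m=0$. Otherwise consider paths $pa\in J_n$ and $qb\in J_m$, where $a,b$ are arrows and $p,q$ are possibly trivial paths. Then
\[
(pa)(qb)^*=p\,[ab^\top]\,q^*\in J_nJ_{m-1}^*+J_{n-1}J_{m-1}^*+J_{n-1}J_m^*,
\]
and the claim follows by induction on $n+m$.

For $x,y\in R$, the self-adjoint element $xy^*+yx^*$ therefore equals $z+b+z^*$ with $z\in J$ and $b\in K$. Its image under $\varphi$ lies in $V_L$ and has block diagonal part $b$. Hence $b\in E$, which proves (iii).
\end{proof}

Let $\widehat T_i\subset R$ be the preimage of $T_i$. It is the group of all $t=\sum t_je_j+u$ with $t_j>0$, $t_i=1$ and $u\in J$. We write $\diag t=\sum t_je_j$. The map $\varphi:\widehat V\to V_L$ is onto, with kernel $\{y+y^*\mid y\in I\}$. So
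\[
\widehat\Omega=\{x\in\widehat V\mid\varphi(x)\in\Omega\}
\]
is a domain in the hyperplane $\{\ell\circ\varphi=1\}$, and is affinely equivalent to $\R^{\dim I}\times\Omega$.

\begin{proposition}\label{lift}
The formula $x\mapsto txt^*$ defines a simply transitive affine action of $\widehat T_i$ on $\widehat\Omega$.
\end{proposition}
\begin{proof}
For $z\in R$ we have $t(z+z^*)t^*=(tz)t^*+t(tz)^*\in\widehat V$. So we get a linear action on $\widehat V$ which covers the action of $T_i$ on $V_L$. Since $T_i$ is simply transitive on $\Omega$, it suffices to show that the kernel $1+I$ is simply transitive on the fibre $\{1+y+y^*\mid y\in I\}$ over the identity matrix.

Write $y\in I$ as $\sum y_j$, where $y_j=ye_j\in Ie_j$. Then
\[
(1+y)(1+y)^*=1+y+y^*+\sum_jy_jy_j^*.
\]
The element $y_jy_j^*$ lies in $\widehat V\cap\ker\varphi$. It also lies in $\sum_{l,p>j}e_l\mathcal Ae_p$, because every nontrivial path in $J$ from $j$ ends at a vertex larger than $j$. Hence $y_jy_j^*=q_j(y_j)+q_j(y_j)^*$ for a quadratic map $q_j:Ie_j\to\bigoplus_{p>j}Ie_p$. The orbit map is therefore
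\[
I\to I,\qquad y\mapsto y+\sum_jq_j(y_j).
\]
Its component in $Ie_p$ is $y_p$ plus a function of $y_1,\dots,y_{p-1}$. So it is bijective.
\end{proof}

\subsection{A cocompact lattice}

\begin{theorem}\label{realize}
Let $\Omega\subset\R^d$ be a homogeneous properly convex domain. For some $k<2^d$, a solvable Lie group with a cocompact lattice acts simply transitively and affinely on $\R^k\times\Omega$.
\end{theorem}
\begin{proof}
Consider the solvable group
\[
G=\{(t,s)\in\widehat T_i\times\widehat T_i\mid (\diag t)(\diag s)=1\}\cong(1+J)^2\rtimes\R_+^{r-1}.
\]
It acts affinely on $\widehat\Omega\times(1+J)$ by
\[
(t,s)\cdot(x,v)=\bigl(txt^*,\ sv(\diag s)^{-1}\bigr).
\]
By Proposition \ref{lift} it is transitive on the first factor, with stabilizer $\{1\}\times(1+J)$. This stabilizer is simply transitive on the second factor. So $G$ acts simply transitively on a domain equivalent to $\R^k\times\Omega$, where $k=\dim I+\dim J$.

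Let $J_{\mathcal O}$ be the span of the nontrivial paths over $\mathcal O=\Z[\sqrt2]$. Denote Galois conjugation of the coefficients by a prime, and put $\varepsilon=3+2\sqrt2$, so that $\varepsilon\varepsilon'=1$. Since a product of paths is a path or zero,
\[
\Gamma=\Bigl\{(t,t')\Bigm| t=\sum\varepsilon^{n_j}e_j+u,\ n_j\in\Z,\ n_i=0,\ u\in J_{\mathcal O}\Bigr\}
\]
is a subgroup of $G$. The pairs $(u,u')$ form a lattice in $J\times J$, and this lattice is compatible with the grading by length. Working through the central series given by the powers of $J$, we see that $\Gamma\cap(1+J)^2$ is a cocompact lattice in $(1+J)^2$. The projection of $\Gamma$ to $\R_+^{r-1}$ is also a lattice. Thus $\Gamma$ is a cocompact lattice in $G$.

A path in $J$ is determined by its set of arrows, so $\dim J<2^{\dim L}$. If $r\geq2$, then $\dim L\leq d-1$, and $k\leq2\dim J<2^d$. If $r=1$, then $k=d=0$.
\end{proof}

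\section{Compact convex affine manifolds of arbitrary dimension}\label{main}

We can now prove the main theorem.

\begin{theorem}\label{maintheorem}
Let $\Omega\subset\R^d$ be a properly convex domain. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\R^k\times\Omega$ covers a compact affine manifold for some $k$,
\item[\rm(ii)] $\R^k\times\Omega$ covers a compact affine manifold for every $k\geq2^d-1$,
\item[\rm(iii)] $\Omega$ is quasi-homogeneous,
\item[\rm(iv)] $\Omega$ is the product of a homogeneous domain and a divisible cone, either of which may be a point.
\end{enumerate}
The manifold can be chosen with virtually solvable fundamental group if and only if $\Omega$ is homogeneous.
\end{theorem}
\begin{proof}
A group dividing $\R^k\times\Omega$ permutes the fibres $\R^k$ and acts cocompactly on $\Omega$. So (i) implies (iii). By Corollary \ref{splitaffine}, (iii) implies (iv). The line $\R$ is divisible, and so is any product of divisible domains. Hence (iv) implies (ii) by Theorem \ref{realize}. Clearly (ii) implies (i). The last assertion follows from Theorem \ref{realize} and the second part of Corollary \ref{splitaffine}.
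\end{proof}

\begin{corollary}
For each $d$ there is a compact solvmanifold $M_d$ such that every homogeneous properly convex domain in $\R^d$ is the base of the developing image of a convex affine structure on $M_d$.
\end{corollary}
\begin{proof}
The manifold $\Gamma\backslash G$ of Theorem \ref{realize} depends only on $r$, $i$ and the numbers $\dim L_{lj}$. For a given $d$ there are finitely many such manifolds. Let $M_d$ be their product. Each of them also has a complete affine structure, because $G$ acts simply transitively on $(1+J)\times(1+J)\times\R^{r-1}$ by
\[
(t,s)\cdot(u,v,a)=\bigl(tu(\diag t)^{-1},\ sv(\diag s)^{-1},\ a+\log\diag t\bigr).
\]
Given $\Omega$, use Theorem \ref{realize} on the appropriate factor and the complete structures on the others.
\end{proof}

\section{Strictly convex bases}\label{strict}

By \cite[Theorem 5.9]{Jo}, if the base of a divisible domain is strictly convex of dimension $m+1\geq2$, then it is $P_{m+1}$. Put $\eta=y-|x|^2$. The affine automorphisms of $P_{m+1}$ correspond to the similarities of $\R^m$, and a similarity of ratio $\rho$ multiplies $\eta$ by $\rho^2$. Recall the function $\kappa$ from \eqref{kappa}.

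\subsection{Subgroups invariant under a similarity}
The next lemma comes down to counting the conjugates of a unit which lie on one circle. Closely related questions were studied by Dubickas and Smyth \cite{DS} and by Dubickas \cite{Du}.

\begin{lemma}\label{units}
Let $m\geq1$, and let $\Theta$ be a finitely generated subgroup of $\R^m$ which spans $\R^m$. Suppose that $A\Theta=\Theta$ for a linear similarity $A$ of ratio $\rho\neq1$. Then $\rank\Theta\geq m+\kappa(m)$. Equality occurs for every $m$.
\end{lemma}
\begin{proof}
Let $N=\rank\Theta$, and let $f\in\Z[X]$ be the characteristic polynomial of $A$ on $\Theta$. Its roots are units. Since $\Theta\otimes\R\to\R^m$ is onto, at least $m$ of them, counted with multiplicity, have modulus $\rho$.

Let $\mathcal G$ be the Galois group of the splitting field of $f$ in $\mathbb C$. For a unit $\alpha$ of this field put $\lambda(\alpha)=(\log|g\alpha|)_{g\in\mathcal G}\in\R^{\mathcal G}$. The group $\mathcal G$ acts on these vectors by permuting the coordinates transitively. The number $\rho^2$ is the product of a root and its complex conjugate, so $c=\frac12\lambda(\rho^2)$ is defined. It is nonzero and its coordinates have sum zero. So $\sigma c\neq c$ for some $\sigma\in\mathcal G$.

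Let $p$ be an irreducible factor of $f$. Let $S$ be the set of its roots of modulus $\rho$, and put $e_p=|S|$. For $\alpha\in S$, the vectors $\lambda(\alpha)$ and $\lambda(\bar\alpha)=2c-\lambda(\alpha)$ have the same length. Therefore
\begin{equation}\label{planes}
\langle\lambda(\alpha),c\rangle=|c|^2\quad(\alpha\in S),\qquad
\langle\lambda(\alpha),\sigma c\rangle=|c|^2\quad(\alpha\in\sigma S).
\end{equation}
If $\alpha$ and $\bar\alpha$ were both in $S\cap\sigma S$, adding would give $\langle c,\sigma c\rangle=|c|^2$, and so $\sigma c=c$. Hence $|S\cap\sigma S|\leq e_p/2$, and
\[
\deg p\geq|S\cup\sigma S|\geq 3e_p/2.
\]
Summing over the factors, with multiplicity, gives $2N\geq3m$. This is the required bound unless $m\geq3$ is odd and $2N=3m+1$.

In that case the nonnegative integers $2\deg p-3e_p$ have sum at most $1$. Since $m$ is odd, some factor $p$ has $\rho$ or $-\rho$ as a root. The vectors $\lambda(\alpha)$ of its roots form the orbit of $c$, which has $\nu\geq2$ elements. By \eqref{planes}, $S$ consists exactly of the roots with $\lambda(\alpha)=c$. So $\deg p=\nu e_p$, and $(2\nu-3)e_p\leq1$ forces $\deg p=2$. Thus $\rho$ is a quadratic unit, and we may take $\sigma c=-c$. Now \eqref{planes} shows that $S$ and $\sigma S$ are disjoint for every irreducible factor $q$. Hence $2\deg q-3e_q>0$ for every $q$. This leaves only $f=p$ and $N=2$, which contradicts $m\geq3$.

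For equality, let $\beta$ be the real root and $\alpha$ a nonreal root of $X^3-X-1$, so that $|\alpha|^2=\beta^{-1}$. The groups $\Z[\alpha]\subset\mathbb C$ and $\Z[\beta]\subset\R$ have rank $3$. They are preserved by multiplication by $\alpha^2$ and by $\beta^{-1}$ respectively, and both maps have ratio $\beta^{-1}$. Take $\Theta=\Z[\alpha]^j$ if $m=2j$, and $\Theta=\Z[\alpha]^j\oplus\Z[\beta]$ if $m=2j+1\geq3$. If $m=1$, take $\Theta=\Z[\sqrt2]$ and $A=1+\sqrt2$.
\end{proof}

\subsection{The size of the Euclidean factor}
We will use Auslander's theorem \cite[Theorem 8.24]{Ra}: if $\Gamma$ is a discrete subgroup of a Lie group $G$ and $R$ is a closed connected solvable normal subgroup, then the closure of the image of $\Gamma$ in $G/R$ has solvable identity component. Dividing by a connected hull of the solvable part of $\Gamma$ and comparing cohomological dimensions is a standard method for affine crystallographic groups; compare \cite{FG}.

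\begin{theorem}\label{paraboloid}
Let $m\geq1$, $X=\R^k\times P_{m+1}$ and $n=k+m+1$.
\begin{enumerate}
\item[\rm(i)] If $k\geq\kappa(m)$, then $X$ is divided by a polycyclic group.
\item[\rm(ii)] If $k<\kappa(m)$ and $\Gamma$ divides $X$, then $\Gamma$ is not virtually solvable, and
\[
k\geq6,\qquad 2k-1\leq m\leq \tfrac12k(k-1)-2.
\]
\end{enumerate}
In particular, if $k\leq5$ or $n\leq17$, then $X$ is divisible if and only if $k\geq\kappa(m)$.
\end{theorem}
\begin{proof}
(i) We may assume $k=\kappa(m)$. Take $\Theta$ and $A$ giving equality in Lemma \ref{units}, and let $\psi:\Theta\otimes\R\to\R^m$ be the natural map. Then $X$ is equivalent to $\{(v,y)\mid y>|\psi v|^2\}\subset(\Theta\otimes\R)\times\R$. Consider the affine maps
\[
(v,y)\mapsto(v+\theta,\ y+2\langle\psi v,\psi\theta\rangle+|\psi\theta|^2)\quad(\theta\in\Theta),\qquad (v,y)\mapsto(Av,\rho^2y).
\]
In the coordinates $(v,\log\eta)$ they generate the deck group of the mapping torus of $A$ on $(\Theta\otimes\R)/\Theta$.

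(ii) Let $G$ be the identity component of the real Zariski closure of $\Gamma$. It preserves the algebraic hypersurface $\partial X$, and hence $X$. We may assume $\Gamma\subset G$. Let $\Lambda$ be the image of $\Gamma$ in the similarity group of $\R^m$. Continuous $\Gamma$-invariant functions on $X$ are bounded. Considering $\eta$ and $\operatorname{dist}(x,F)^2/\eta$, we see that $\Lambda$ contains an element $\delta$ of ratio different from $1$, and that it preserves no proper affine subspace $F$.

\emph{Step 1: the solvable part.}
Let $R$ and $U$ be the connected solvable radical and the unipotent radical of $G$. The group $\Gamma_1=\Gamma\cap R$ is discrete in $R$, so it is polycyclic. Let $h$ be its Hirsch length and $\Lambda_1$ its image in $\Lambda$. The translations in $\Lambda_1$ form a finitely generated group $\Theta$, which is normal in $\Lambda$. Let $F$ be its span, and put $m_1=\dim F$. Lemma \ref{units}, applied to the linear part of $\delta$, gives
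\begin{equation}\label{rankbound}
\rank\Theta\geq m_1+\kappa(m_1).
\end{equation}
This is also true when $m_1=0$.

The preimage of $\Theta$ in $\Gamma_1$ acts freely and properly on the contractible manifold $Y=\{x\in F,\ \eta=1\}\subset X$, of dimension $k+m_1$. So $\rank\Theta\leq k+m_1$. Since $k<\kappa(m)$, we get $m_1<m$.

Any similarity of $\R^m/F$ which commutes with $\Lambda$ is trivial. Indeed, its fixed set is a $\Lambda$-invariant affine subspace, and it contains the unique fixed point of $\delta$. The radical of a connected subgroup of $\R_+\times\mathrm{SO}(m)$ is central in that subgroup, so $[\Lambda,\Lambda_1]\subset\Theta$. Hence $\Lambda_1$ acts trivially on $\R^m/F$, and its elements have ratio $1$. Thus $\Gamma_1$ preserves $Y$, and $h\leq k+m_1<n$. If $\Gamma$ were virtually solvable, we would have $G=R$ and $h=n$. This proves the first assertion.

Put $k_1=h-m_1$, $k_2=k-k_1$ and $m_2=m-m_1$. By the above and \eqref{rankbound},
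\begin{equation}\label{counts}
m_1\leq2k_1,\qquad k_2\geq0,\qquad m_2\geq1,\qquad n-h=k_2+m_2+1.
\end{equation}

\emph{Step 2: a quotient of $X$.}
The Zariski closure $U_1$ of $\Gamma\cap U$ is a connected unipotent normal subgroup of $G$, and $\Gamma\cap U$ is cocompact in it. So $\Gamma$ has discrete image in $G/U_1$. Since $[G,R]\subset U$, the image of $\Gamma_1$ commutes with that of $\Gamma$. By Zariski density it lies in the centre of $G/U_1$, which has finitely many components. A free abelian subgroup of finite index in this image is therefore a lattice in a closed central vector subgroup. Let $B\subset G$ be the preimage of that vector subgroup.

The group $B$ is closed, normal, solvable and contractible, and has dimension $h$. The group $\Gamma\cap B$ is cocompact in $B$ and has finite index in $\Gamma_1$. It follows that $B$ acts properly and freely on $X$. So $X'=B\backslash X$ is a contractible manifold of dimension $n-h$, on which $\Gamma'=\Gamma/(\Gamma\cap B)$ acts properly and cocompactly.

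The group $U_1$ acts trivially on $\R^m/F$, because $\Gamma_1$ does. Then $B$ commutes with $\Lambda$ on $\R^m/F$, so it acts trivially too. Hence $(x\bmod F,\eta)$ defines a submersion $X'\to(\R^m/F)\times\R_+$ with fibres of dimension $k_2$.

\emph{Step 3: the semisimple part.}
Let $S$ be the product of the noncompact simple factors of a Levi subgroup of $G$. It acts trivially on $P_{m+1}$, so by complete reducibility it fixes a point $o\in X$. Let $o'$ be the image of $o$ in $X'$, and let $S_0$ be the product of the factors of $S$ which act trivially on $T_{o'}X'$. The other factors act almost faithfully on the tangent space to the fibre of the submersion. So the Lie algebra of $S/S_0$ embeds in $\mathfrak{sl}(k_2,\R)$.

By complete reducibility again, the fixed set of $S_0$ in $X$ maps submersively to $X'$ at $o$. So $S_0$ fixes an open subset of $X'$ pointwise. By analyticity it lies in the kernel $G_0$ of the action of $G$ on $X'$.

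Let $G'$ be the quotient of $G/G_0$ by its radical. It is semisimple with finite centre, and its noncompact factors come from $S/S_0$. Its symmetric space therefore has dimension at most that of $\SL(k_2,\R)/\mathrm{SO}(k_2)$.

The image of $\Gamma$ in $G/G_0$ is discrete, since it acts properly on $X'$. By Auslander's theorem, the closure of its image in $G'$ has solvable Lie algebra. By Zariski density this Lie algebra is an ideal, so it is zero. Thus the image of $\Gamma$ in $G'$ is discrete. The kernel of $\Gamma\to G'$ is solvable modulo $\Gamma\cap G_0$, which contains $\Gamma\cap B$ with finite index. So this kernel is a virtually solvable normal subgroup of $\Gamma$. By Zariski density it is virtually contained in $R$, and hence in $\Gamma\cap B$.

We conclude that $\Gamma'$ acts properly on the symmetric space of $G'$. Its rational cohomological dimension is $\dim X'\geq2$. Therefore $k_2\geq2$ and
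\[
k_2+m_2+1\leq\tfrac12k_2(k_2+1)-1.
\]
On the other hand, $k<\kappa(m)$ gives $m\geq2k-1$. With \eqref{counts} we obtain
\[
2k_2-1\leq m_2\leq\tfrac12k_2(k_2-1)-2.
\]
This forces $k_2\geq6$. Hence $k\geq6$, and
\[
m\leq2k_1+\tfrac12k_2(k_2-1)-2\leq\tfrac12k(k-1)-2.
\]
Finally $n=k+m+1\geq3k\geq18$.
\end{proof}

It follows that $k(P_{m+1})\geq\min\{\kappa(m),\sqrt{2m}\}$. So the bound in Theorem \ref{maintheorem}(ii) cannot be made independent of $d$.

\section{Compact convex affine manifolds of dimension $\leq5$}\label{low}

A divisible convex domain which contains no line is a cone, by Vey's theorem. For the other domains of dimension at most $5$ we get the following.

\begin{theorem}
Let $X\subset\R^n$, $n\leq5$, be a convex domain which contains a line. Then $X$ covers a compact affine manifold if and only if its base is affinely equivalent to one of the following:
\begin{enumerate}
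\item[\rm(i)] a point or a quasi-homogeneous cone,
\item[\rm(ii)] $P_2\times\R_+^j$ with $0\leq j\leq2$, or $P_3\times\R_+^j$ with $0\leq j\leq1$,
\item[\rm(iii)] $P_2\times P_2$,
\item[\rm(iv)] $\{x\in\R^4\mid (x_2-x_1^2)x_3>x_4^2,\ x_3>0\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By the classification of Jo and Kim \cite{Jo,JK}, the properly convex quasi-homogeneous domains of dimension at most $4$ are those listed, together with $P_4$. The base $P_4$ is excluded by Theorem \ref{paraboloid}, since $\kappa(3)=3$. It remains to show that $k(\Omega)\leq1$ for each listed domain $\Omega$.

Homogeneous cones of dimension at most $4$ are symmetric \cite{V2}, and so are divisible by Borel's theorem on cocompact lattices \cite{Bo}. With Proposition \ref{splitcone} this settles (i). Case (ii) follows from Theorem \ref{paraboloid}, since $\kappa(1)=\kappa(2)=1$.

Let $\mathrm{Aff}^+$ be the group of increasing affine maps of $\R$. Then $\mathrm{Aff}^+\times\mathrm{Aff}^+$ acts simply transitively on (iii). The same is true of (iv), which is the set of all matrices
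\[
\begin{pmatrix}1&0&x_1\\0&x_3&x_4\\x_1&x_4&x_2\end{pmatrix}=tt^\top,\qquad
t=\begin{pmatrix}1&0&0\\0&a&0\\u&v&b\end{pmatrix},\quad a,b>0.
\]
Indeed, sending $t$ to the pair of maps $\xi\mapsto b\xi+u$ and $\xi\mapsto(b\xi+v)/a$ is an isomorphism onto $\mathrm{Aff}^+\times\mathrm{Aff}^+$.

In both cases, the group of triples in $(\mathrm{Aff}^+)^3$ whose slopes have product $1$ acts simply transitively on $\R\times\Omega$. By Dirichlet's unit theorem it contains the cocompact lattice $\mathcal O\rtimes\mathcal O_+^\times$, where $\mathcal O$ is the ring of integers of a totally real cubic field and $\mathcal O_+^\times$ is its group of totally positive units.
\end{proof}

In particular, every domain in the four-dimensional list \cite[Theorem 7.2]{Jo} covers a compact affine manifold. In dimension at most $5$, the only quasi-homogeneous convex domain which contains a line and covers no compact affine manifold is $\R\times P_4$.

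\begin{thebibliography}{99}
\bibitem{Ab} H. Abels, \emph{Parallelizability of proper actions, global $K$-slices and maximal compact subgroups}, Math. Ann. 212 (1974), 1--19.
\bibitem{Be} Y. Benoist, \emph{Convexes divisibles II}, Duke Math. J. 120 (2003), 97--120.
\bibitem{Bg} G. Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. 29 (1978), 178--218.
\bibitem{Bo} A. Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology 2 (1963), 111--122.
\bibitem{Du} A. Dubickas, \emph{Nonreciprocal units in a number field with an application to Oeljeklaus--Toma manifolds}, New York J. Math. 20 (2014), 257--274.
\bibitem{DS} A. Dubickas and C. J. Smyth, \emph{On the Remak height, the Mahler measure and conjugate sets of algebraic numbers lying on two circles}, Proc. Edinburgh Math. Soc. 44 (2001), 1--17.
\bibitem{Ep} D. B. A. Epstein, \emph{Transversely hyperbolic 1-dimensional foliations}, Ast\'erisque 116 (1984), 53--69.
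\bibitem{FG} D. Fried and W. Goldman, \emph{Three-dimensional affine crystallographic groups}, Adv. Math. 47 (1983), 1--49.
\bibitem{Go} W. Goldman, \emph{Two examples of affine manifolds}, Pacific J. Math. 94 (1981), 327--330.
\bibitem{GI} P. Graczyk and H. Ishi, \emph{Riesz measures and Wishart laws associated to quadratic maps}, J. Math. Soc. Japan 66 (2014), 317--348.
\bibitem{In} M. Inoue, \emph{On surfaces of class $\mathrm{VII}_0$}, Invent. Math. 24 (1974), 269--310.
\bibitem{Is} H. Ishi, \emph{On symplectic representations of normal $j$-algebras and their application to Xu's realizations of Siegel domains}, Differential Geom. Appl. 24 (2006), 588--612.
\bibitem{Jo} K. Jo, \emph{Quasi-homogeneous domains and convex affine manifolds}, Topology Appl. 134 (2003), 123--146; arXiv:math/0305027.
\bibitem{JK} K. Jo and I. Kim, \emph{On the Markus conjecture in convex case}, Ann. Global Anal. Geom. 60 (2021); arXiv:1809.07918.
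\bibitem{OT} K. Oeljeklaus and M. Toma, \emph{Non-K\"ahler compact complex manifolds associated to number fields}, Ann. Inst. Fourier 55 (2005), 161--171.
\bibitem{Ra} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.
\bibitem{Ve} J. Vey, \emph{Sur les automorphismes affines des ouverts convexes saillants}, Ann. Scuola Norm. Sup. Pisa 24 (1970), 641--665.
\bibitem{V1} E. B. Vinberg, \emph{The Morozov--Borel theorem for real Lie groups}, Soviet Math. Dokl. 2 (1961), 1416--1419.
\bibitem{V2} E. B. Vinberg, \emph{The theory of convex homogeneous cones}, Trans. Moscow Math. Soc. 12 (1963), 340--403.
\end{thebibliography}

\end{document}
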